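\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{intthm}{Theorem}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\cE{\mathcal E}
\def\fA{\mathfrak A}
\def\fB{\mathfrak B}
\def\fp{\mathfrak p}
\def\sa{\mathsf a}
\def\sfb{\mathsf b}
\def\st{\mathsf t}
\def\sU{\mathsf U}
\def\sV{\mathsf V}
\def\sW{\mathsf W}
\def\eps{\varepsilon}
\def\mab{\mathrm{met\text{-}ab}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\title[The meta-abelian elliptic KZB associator from one integral]
{The meta-abelian elliptic KZB associator\\ from a single integral}
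\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Matthes' formula for the meta-abelian
image of the elliptic KZB associator. The modulus of the elliptic curve stays
fixed. In a representation by $2\times2$ matrices, the first component of the
associator is one integral of the Kronecker function, which is evaluated from
the Fourier series. The second component then follows from a linear equation
given by the boundary of the period parallelogram. We also correct a misprinted
sign in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the depth one part of Enriquez' elliptic KZB
associator \cite{Enr}. The model in genus zero is Deligne's congruence
(\cite{Del}, \S19) for the Drinfeld associator,
\[
\log\Phi(e_0,e_1)\equiv-\sum_{n\geq2}\zeta(n)\ad^{n-1}(e_0)(e_1),
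\]
which holds modulo terms of degree at least two in $e_1$.

In genus one, fix $\tau$ with $\im\tau>0$ and let
$E_\tau^\times=\bC/(\bZ+\bZ\tau)\setminus\{0\}$. The fundamental Lie algebra
$\fp$ of this curve is the completed free Lie algebra over $\bC$ on two letters
$\sa,\sfb$. Transport for the elliptic KZB connection along the two standard
cycles gives the elliptic KZB associator $(A(\tau),B(\tau))$, with logarithms
$\fA(\tau),\fB(\tau)\in\fp$. Put $D^1=[\fp,\fp]$ and $D^2=[D^1,D^1]$. As a
vector space, the meta-abelian quotient is
\[
\fp^{\mab}:=\fp/D^2\cong\bC\sa\oplus\bC\sfb\oplus\bC[\![\sU,\sV]\!],
\]
where $\sU^k\sV^l$ stands for $\ad^k(\sa)\ad^l(\sfb)([\sa,\sfb])$. Matthes
determined the images of $\fA(\tau)$ and $\fB(\tau)$ in this quotient
(\cite{Mat}, Theorem 5.6).

\begin{intthm}[Matthes; Theorem \ref{thm:main} below]
Put $\overline\sU=\sU/2\pi i$ and $\sW=\overline\sU+\tau\sV$, and let
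\[
\cE=\sum_{k\geq1}\frac{2}{(2k-2)!}
\int_\tau^{\overrightarrow1_\infty}\underline G_{2k}
\]
be the generating series of the regularized Eichler integrals of Eisenstein
series (Section \ref{ssec:eichler}). Then
\begin{align*}
\fA(\tau)^{\mab}&=2\pi i\sfb
+\exp\Big(\tau\sV\frac{\partial}{\partial\overline\sU}\Big)\fA_\infty^{(1)}
-2\pi i\sV\,\cE,\\
\fB(\tau)^{\mab}&=\sa+2\pi i\tau\sfb
+\exp\Big(\tau\sV\frac{\partial}{\partial\overline\sU}\Big)\fB_\infty^{(1)}
-2\pi i\sW\,\cE,
\end{align*}
where, with $c(w)=\frac1{e^w-1}+\frac12-\frac1w$,
\begin{align*}
\fA_\infty^{(1)}&=2\pi i\Big(c(\sU)-\frac{2\pi i}4\sV
+\sum_{n\geq3\text{ odd}}\zeta(n)\sV^n\Big),\\
\fB_\infty^{(1)}&=-2\pi i\big(c(2\pi i\sV)+\sU c(\sU)c(2\pi i\sV)\big)
+\sum_{n\geq3\text{ odd}}\zeta(n)\sU\sV^{n-1}.
\end{align*}
\end{intthm}

In \cite{Mat} the term $\sU c(\sU)c(2\pi i\sV)$ is printed with the opposite
sign. This is a misprint, as explained in Remark \ref{rmk:sign}.

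The proof in \cite{Mat} rests on a theorem of Enriquez, which gives the
differential equation of the full associator in $\tau$ and expresses its
behaviour at the cusp through $\Phi$. The reduction modulo $D^2$ then uses
Deligne's congruence, the Baker--Campbell--Hausdorff formula, Tsunogai's
derivations and iterated Eisenstein integrals. The closest later work is that
of Zerbini (\cite{Zer}, \S5.5), who computes the elliptic multiple zeta values
of depth one from their integral representation. He avoids associators, and
works instead with the theory of these values as functions of $\tau$,
including their behaviour at the cusp and under $\tau\mapsto-1/\tau$.

Our proof takes place on the single curve $E_\tau^\times$. It needs no
differential equation in $\tau$, no degeneration, no modular transformation and
no Lie series calculus. There are two steps.
\begin{enumerate}
\item[(i)] Modulo $D^2$, the KZB equation is a scalar linear differential
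equation of first order. Hence $\fA(\tau)^{\mab}$ is the integral of the
Kronecker function against an exponential. In the Fourier expansion of the
Kronecker function, the cotangent gives the odd zeta values and the remaining
terms give the Eichler integrals.
\item[(ii)] The two routes between opposite corners of the period parallelogram
have the same transport. This is one linear equation, and we solve it for
$\fB(\tau)^{\mab}$. In depth one, no integral along the second cycle is
computed.
\end{enumerate}

The tools are known, and what we contribute is their combination into a direct
proof. The matrices are the Lie algebra form of the Magnus embedding
\cite{Mag}, and the resulting connection is essentially that of the elliptic
polylogarithm \cite{BeL,LR}. Termwise integration of the Kronecker function is
used in \cite{BMMS} to obtain $q$-expansions of elliptic multiple zeta values.
The relation in (ii) is a form of the commutator relation for elliptic
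associators \cite{CEE,Enr}. In the pro-$\ell$ setting, Nakamura \cite{Nak}
likewise uses the loop around the puncture to reduce two meta-abelian power
series to one. We prove each of these ingredients in the form needed. Beyond
the construction of the associator, we assume only textbook analysis.

Section \ref{sec:2} contains two series expansions and recalls the connection.
Section \ref{sec:3} introduces the matrices. In Section \ref{sec:4} we define
the associator and derive the linear equation of step (ii). Section \ref{sec:5}
carries out step (i) and completes the proof.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and conventions}

We regard $\fp$ as the space of Lie series in
$\bC\langle\!\langle\sa,\sfb\rangle\!\rangle$, and ideals are taken to be
closed. Limits, integrals and estimates of formal series are understood
coefficient by coefficient. We abbreviate
\begin{gather*}
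q=e^{2\pi i\tau},\qquad \st=[\sa,\sfb],\qquad
x=2\pi i\sV,\qquad y=2\pi i\sW=\sU+\tau x,\\
E(w)=\frac{e^w-1}{w},\qquad Z=\sum_{n\geq3\text{ odd}}\zeta(n)\sV^{n-1}.
\end{gather*}
The power series $E$ is invertible, and
\[
c(w)=\frac12\coth\frac w2-\frac1w=\sum_{k\geq1}\frac{B_{2k}}{(2k)!}w^{2k-1}.
\]

\subsection{Eichler integrals}\label{ssec:eichler}

For $k\geq1$, let
\[
G_{2k}(z)=-\frac{B_{2k}}{4k}+\sum_{m,n\geq1}n^{2k-1}e^{2\pi imnz}
\]
be the Eisenstein series of weight $2k$, and put
\[
\underline G_{2k}=(2\pi i)^{2k-1}G_{2k}(z)(\sW-z\sV)^{2k-2}\dd z
=2\pi i\,G_{2k}(z)(y-zx)^{2k-2}\dd z .
\]
By definition (\cite{Bro}, \S4), the regularized integral
$\int_\tau^{\overrightarrow1_\infty}\underline G_{2k}$ is obtained by applying
$-\int_0^\tau$ to the part of $\underline G_{2k}$ that comes from the constant
term of $G_{2k}$, and $\int_\tau^{i\infty}$ to the rest.

\begin{lem}\label{lem:eichler}
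We have
\[
\cE=2\pi i\,\frac{c(y)-c(\sU)}{x}
-\sum_{m,n\geq1}q^{mn}\Big(\frac{e^{n\sU}}{m-\sV}+\frac{e^{-n\sU}}{m+\sV}\Big).
\]
\end{lem}

\begin{proof}
Put $w=y-zx$, so that $w=y$ at $z=0$ and $w=\sU$ at $z=\tau$. Then
\[
\sum_{k\geq1}\frac{2}{(2k-2)!}\,\underline G_{2k}
=2\pi i\Big(-c'(w)+\sum_{m,n\geq1}ne^{2\pi imnz}(e^{nw}+e^{-nw})\Big)\dd z .
\]
Each coefficient of the double sum converges absolutely and decays
exponentially as $z\to i\infty$, so we may integrate termwise. The integrals are
\[
\int_0^\tau c'(w)\,\dd z=\frac{c(y)-c(\sU)}x,\qquad
2\pi in\int_\tau^{i\infty}e^{2\pi imnz\pm nw}\,\dd z
=-\frac{q^{mn}e^{\pm n\sU}}{m\mp\sV}.\qedhere
\]
\end{proof}

\subsection{The Kronecker function and the elliptic KZB connection}

The Kronecker function is
\[
F(u,\eta)=\frac{\theta'(0)\theta(u+\eta)}{\theta(u)\theta(\eta)},\qquad
\theta(u)=\sum_{n\in\bZ}(-1)^nq^{\frac12(n+\frac12)^2}e^{(n+\frac12)u}.
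\]
The function $\theta$ has simple zeros on $2\pi i(\bZ+\bZ\tau)$ and no others.
It satisfies $\theta(u+2\pi i)=-\theta(u)$ and
$\theta(u+2\pi i\tau)=-q^{-1/2}e^{-u}\theta(u)$. The following expansion is
classical (cf.\ \cite{Zag}, \S3).

\begin{lem}\label{lem:kronecker}
For $|\im\xi|<\im\tau$, $\xi\notin\bZ$, and small $\eta\neq0$,
\[
F(2\pi i\xi,\eta)=\frac{\cot\pi\xi}{2i}+\frac1\eta+c(\eta)
-\sum_{m,n\geq1}q^{mn}\big(e^{2\pi im\xi+n\eta}-e^{-2\pi im\xi-n\eta}\big).
\]
\end{lem}

\begin{proof}
The left side $f(\xi)$ satisfies $f(\xi+1)=f(\xi)$ and
$f(\xi+\tau)=e^{-\eta}f(\xi)$, and has residue $1/2\pi i$ at $0$. Write
$f=\sum_{m\in\bZ}f_me^{2\pi im\xi}$ for $0<\im\xi<\im\tau$. Integrating
$f(\xi)e^{-2\pi im\xi}$ around the parallelogram with vertices $(\pm1\pm\tau)/2$
gives $(q^me^\eta-1)f_m=1$. Hence, for $m\geq1$,
\[
f_0=\frac1\eta+c(\eta)-\frac12,\qquad
f_m=-1-\sum_{n\geq1}q^{mn}e^{n\eta},\qquad
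f_{-m}=\sum_{n\geq1}q^{mn}e^{-n\eta}.
\]
Since $-\frac12-\sum_{m\geq1}e^{2\pi im\xi}=\frac1{2i}\cot\pi\xi$, the formula
holds for $0<\im\xi<\im\tau$. The double sum converges locally uniformly for
$|\im\xi|<\im\tau$, so the formula extends to that strip.
\end{proof}

Write $\xi=s+r\tau$ with $r,s\in\bR$. The elliptic KZB connection
\cite{BrL,CEE,LR}, normalized as in \cite{Mat}, is the flat connection
$\dd-\omega$ given by the doubly periodic $\fp$-valued form
\begin{equation}\label{eqn:omega}
\omega=\sa\,\dd r+2\pi i\ad(\sa)e^{r\ad(\sa)}F(2\pi i\xi,\ad(\sa))(\sfb)\,\dd\xi .
\end{equation}
Here $\eta F(u,\eta)$ is expanded as a power series in $\eta$, with constant
term $1$. Near $\xi=0$, the form $\omega-\st\,\dd\xi/\xi$ has bounded
coefficients.

\section{The meta-abelian quotient}\label{sec:3}

For $d\in\bC[\![\sU,\sV]\!]$ and $p\in\sU^{-1}\bC[\![\sU,\sV]\!]$, put
$N(d,p)=\left(\begin{smallmatrix}d&p\\0&0\end{smallmatrix}\right)$. Then
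\begin{equation}\label{eqn:matrices}
[N(d,p),N(d',p')]=N(0,dp'-d'p),\qquad
\exp N(d,p)=\begin{pmatrix}e^d&E(d)p\\0&1\end{pmatrix}.
\end{equation}
Let $\rho$ be the continuous representation of the algebra
$\bC\langle\!\langle\sa,\sfb\rangle\!\rangle$ defined by
\[
\rho(\sa)=N(\sU,0),\qquad\rho(\sfb)=N(\sV,\sU^{-1}).
\]

\begin{prop}\label{prop:magnus}
The representation $\rho$ vanishes on $D^2$. Each element of $\fp^{\mab}$ is
uniquely of the form $\lambda\sa+\mu\sfb+f(\ad(\sa),\ad(\sfb))(\st)$ with
$\lambda,\mu\in\bC$ and $f\in\bC[\![\sU,\sV]\!]$, and its image under $\rho$ is
\[
N\Big(\lambda\sU+\mu\sV,\ \frac\mu\sU+f\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eqn:matrices}, $\rho(D^1)$ consists of matrices $N(0,p)$. These
commute, so $\rho(D^2)=0$. The ideal $D^1$ is generated by $\st$, and
$\ad(\sa)$ and $\ad(\sfb)$ commute on $D^1/D^2$, since their commutator is
$\ad(\st)$. So every element has the stated form. Finally, $\rho(\st)=N(0,1)$,
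and bracketing $N(0,p)$ on the left with $\rho(\sa)$ or $\rho(\sfb)$ multiplies
$p$ by $\sU$ or $\sV$. This gives the image, which in turn determines
$\lambda$, $\mu$ and $f$.
\end{proof}

As in the introduction, we write this element as $\lambda\sa+\mu\sfb+f$.

\section{The elliptic KZB associator}\label{sec:4}

\subsection{Definition}

Let $\Sigma$ be the closed strip $0\leq\im\xi\leq\im\tau$ with the lattice
points removed. These points lie on the boundary, so $\Sigma$ is simply
connected. For $\xi_0,\xi_1\in\Sigma$, let $T(\xi_1,\xi_0)\in\exp\fp$ be the
value at $\xi_1$ of the solution of $\dd T=\omega T$ on $\Sigma$ that equals
$1$ at $\xi_0$. For small $\eps>0$, put
\[
\ell_\eps=\log(-2\pi i\eps)=\log(2\pi\eps)-\frac{\pi i}2,\qquad
A_\eps=T(1-\eps,\eps),\qquad B_\eps=T(\tau-\eps,\eps).
\]

\begin{dfn}\label{dfn:AB}
The \emph{elliptic KZB associator} consists of the two series
\[
A(\tau)=\lim_{\eps\to0}e^{-\ell_\eps\st}A_\eps e^{\ell_\eps\st},\qquad
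B(\tau)=\lim_{\eps\to0}e^{-\ell_\eps\st}B_\eps e^{\ell_\eps\st}.
\]
\end{dfn}

\begin{rmk}
This spells out \cite{Mat}, Definition 4.1. It is the regularized transport
from the tangent vector $-(2\pi i)^{-1}\partial/\partial\xi$ to its negative,
along the paths $\alpha$ and $\beta$ drawn in Figure 1 there. In particular,
$\beta$ passes below the point $\tau$. The limits exist because
$\omega-\st\,\dd\xi/\xi$ is bounded near $0$. The signs of the exponents are
forced by convergence, although the general formula in \cite{Mat}, \S2.4
displays the opposite ones.
\end{rmk}

Let $\fA(\tau)=\log A(\tau)$ and $\fB(\tau)=\log B(\tau)$. Since
$\omega\equiv\sa\,\dd r+2\pi i\sfb\,\dd\xi$ modulo $D^1$, we have
\begin{equation}\label{eqn:depthzero}
\fA(\tau)^{\mab}=2\pi i\sfb+\fA^{(1)},\qquad
\fB(\tau)^{\mab}=\sa+2\pi i\tau\sfb+\fB^{(1)}
\end{equation}
for some $\fA^{(1)},\fB^{(1)}\in\bC[\![\sU,\sV]\!]$. By Proposition
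\ref{prop:magnus}, $\rho(\fA(\tau))=N(x,P)$ and $\rho(\fB(\tau))=N(y,Q)$, where
\begin{equation}\label{eqn:PQ}
P=\frac{2\pi i}\sU+\fA^{(1)},\qquad Q=\frac{2\pi i\tau}\sU+\fB^{(1)}.
\end{equation}
Therefore, by \eqref{eqn:matrices},
\begin{equation}\label{eqn:rhoAB}
\begin{gathered}
\rho(A(\tau))=\begin{pmatrix}e^x&E(x)P\\0&1\end{pmatrix},\qquad
\rho(B(\tau))=\begin{pmatrix}e^y&E(y)Q\\0&1\end{pmatrix},\\
\rho(e^{\lambda\st})=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}
\quad(\lambda\in\bC).
\end{gathered}
\end{equation}

\subsection{The relation between the two components}

\begin{prop}\label{prop:relation}
We have $B(\tau)\,e^{-\pi i\st}A(\tau)=A(\tau)\,e^{\pi i\st}B(\tau)$.
\end{prop}

\begin{proof}
Travel in $\Sigma$ from $\eps$ to $1+\tau-\eps$, once through $1-\eps$ and
$1+\eps$, and once through $\tau-\eps$ and $\tau+\eps$. As $\omega$ is doubly
periodic, this gives
\[
B_\eps\,T(1+\eps,1-\eps)\,A_\eps=A_\eps\,T(\tau+\eps,\tau-\eps)\,B_\eps .
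\]
The middle factors are transports along half-circles of radius $\eps$,
clockwise above $1$ and counterclockwise below $\tau$. They are therefore
$e^{-\pi i\st}+O(\eps)$ and $e^{\pi i\st}+O(\eps)$. Now conjugate by
$e^{\ell_\eps\st}$ and let $\eps\to0$. The error terms disappear, because
$\eps\,\ell_\eps^{\,j}\to0$ for every $j$.
\end{proof}

\begin{cor}\label{cor:linear}
We have
\[
y\,\fA^{(1)}-x\,\fB^{(1)}
=2\pi i\,y\Big(c(y)-\frac x4\Big)+2\pi i\,x\,c(x)\big(1+yc(y)\big).
\]
\end{cor}

\begin{proof}
Apply $\rho$ to Proposition \ref{prop:relation}. By \eqref{eqn:rhoAB}, the upper
right entries give
\[
e^y\big(E(x)P-\pi i\big)+E(y)Q=e^x\big(E(y)Q+\pi i\big)+E(x)P .
\]
Equivalently,
\begin{align*}
yP-xQ=\pi i\,\frac{e^x+e^y}{E(x)E(y)}
&=2\pi i\,\frac{xy}4\Big(\coth\frac x2\coth\frac y2-1\Big)\\
&=2\pi i\Big(\big(1+xc(x)\big)\big(1+yc(y)\big)-\frac{xy}4\Big).
\end{align*}
By \eqref{eqn:PQ} and $y-\tau x=\sU$, the left side is
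$2\pi i+y\fA^{(1)}-x\fB^{(1)}$.
\end{proof}

\section{The meta-abelian elliptic KZB associator}\label{sec:5}

By Corollary \ref{cor:linear}, only $\fA^{(1)}$ remains to be computed.

\subsection{An integral formula}

Put $K(s)=e^{(1-s)x}/E(x)$. This is a power series in $\sV$ whose coefficients
are polynomials in $s$. It satisfies $K'=-xK$ and $K(0)-K(1)=x$, and therefore
\begin{equation}\label{eqn:modes}
\int_0^1K(s)\,\dd s=1,\qquad
\int_0^1K(s)e^{2\pi ims}\,\dd s=\frac{\sV}{\sV-m}\quad(m\in\bZ\setminus\{0\}).
\end{equation}

\begin{prop}\label{prop:integral}
We have
\[
P=\lim_{\eps\to0}\Big(x\ell_\eps
+2\pi i\int_\eps^{1-\eps}K(s)F(2\pi is,\sU)\,\dd s\Big).
\]
\end{prop}

\begin{proof}
On the interval $(0,1)$ we have $r=0$ and $\xi=s$. For any power series $h$,
Proposition \ref{prop:magnus} gives
$\rho\big(h(\ad(\sa))(\sfb)\big)=N(h(0)\sV,h(\sU)/\sU)$. So
\eqref{eqn:omega} becomes
\[
\rho(\omega)=N\big(x,\,2\pi iF(2\pi is,\sU)\big)\,\dd s .
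\]
By variation of constants, the first row of $\rho(A_\eps)$ is
$(e^{(1-2\eps)x},p_\eps)$, where
\[
p_\eps=2\pi i\int_\eps^{1-\eps}e^{(1-\eps-s)x}F(2\pi is,\sU)\,\dd s .
\]
Definition \ref{dfn:AB} and \eqref{eqn:rhoAB} now give
\[
E(x)P=\lim_{\eps\to0}\Big(\big(e^{(1-2\eps)x}-1\big)\ell_\eps+p_\eps\Big).
\]
Both $\ell_\eps$ and $p_\eps$ are $O(|\log\eps|)$, so we may delete $\eps$ from
the exponents without changing the limit. It remains to divide by $E(x)$.
\end{proof}

\subsection{The cotangent: odd zeta values}

\begin{lem}\label{lem:cot}
We have
\[
\lim_{\eps\to0}\Big(x\ell_\eps+\int_\eps^{1-\eps}K(s)\,\pi\cot(\pi s)\,\dd s\Big)
=-\frac{\pi i}2x+xZ .
\]
\end{lem}

\begin{proof}
Let $L(s)=\log(2\sin\pi s)$. Then $L'(s)=\pi\cot\pi s$ and
$L(\eps)=L(1-\eps)=\log(2\pi\eps)+O(\eps^2)$. Integration by parts gives
\[
\int_\eps^{1-\eps}KL'\,\dd s=-x\log(2\pi\eps)+x\int_0^1KL\,\dd s+o(1).
\]
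The first term and $x\ell_\eps$ add up to $-\frac{\pi i}2x$. The Fourier series
$L(s)=-\sum_{m\geq1}\frac1m\cos2\pi ms$ converges in $L^2(0,1)$, so
\eqref{eqn:modes} yields
\[
\int_0^1KL\,\dd s
=-\sum_{m\geq1}\frac1{2m}\Big(\frac\sV{\sV-m}+\frac\sV{\sV+m}\Big)
=\sum_{m\geq1}\frac{\sV^2}{m(m^2-\sV^2)}=Z.\qedhere
\]
\end{proof}

\subsection{The main theorem}

By Taylor's formula, $\exp(\tau\sV\,\partial/\partial\overline\sU)$ is the
substitution $\sU\mapsto y$. The theorem of the introduction is therefore the
following statement.

\begin{thm}\label{thm:main}
With $x=2\pi i\sV$ and $y=2\pi i\sW$, we have
\begin{align*}
\fA(\tau)^{\mab}&=2\pi i\sfb+2\pi i\Big(c(y)-\frac x4\Big)+x(Z-\cE),\\
\fB(\tau)^{\mab}&=\sa+2\pi i\tau\sfb-2\pi i\,c(x)\big(1+yc(y)\big)+y(Z-\cE).
\end{align*}
\end{thm}

\begin{proof}
The terms in $\sa$ and $\sfb$ were found in \eqref{eqn:depthzero}. Insert Lemma
\ref{lem:kronecker} into Proposition \ref{prop:integral}. Lemma \ref{lem:cot}
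accounts for $x\ell_\eps$ and the cotangent. The rest of the expansion
converges uniformly for $s\in[0,1]$, and we integrate it termwise by
\eqref{eqn:modes}. Thus
\[
P=-\frac{\pi i}2x+xZ+\frac{2\pi i}\sU+2\pi i\,c(\sU)
+x\sum_{m,n\geq1}q^{mn}\Big(\frac{e^{n\sU}}{m-\sV}+\frac{e^{-n\sU}}{m+\sV}\Big).
\]
By Lemma \ref{lem:eichler}, the last two terms add up to $2\pi i\,c(y)-x\cE$.
Comparing with \eqref{eqn:PQ}, we obtain the first formula:
\[
\fA^{(1)}=2\pi i\Big(c(y)-\frac x4\Big)+x(Z-\cE).
\]
Substituting this into Corollary \ref{cor:linear} gives
\[
x\,\fB^{(1)}=xy(Z-\cE)-2\pi i\,x\,c(x)\big(1+yc(y)\big).
\]
Since $\bC[\![\sU,\sV]\!]$ is an integral domain, we may cancel $x$. This is
the second formula.
\end{proof}

\begin{rmk}\label{rmk:sign}
In the introduction of \cite{Mat} and in the statement of Theorem 5.2 there,
$\fB_\infty^{(1)}$ contains $c(2\pi i\sV)-\sU c(\sU)c(2\pi i\sV)$ where we have
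a sum. Given the formula for $\fA(\tau)^{\mab}$, Corollary \ref{cor:linear}
excludes the minus sign. The last display in Matthes' own proof of that theorem
agrees with our sign, so only the statement is affected.
\end{rmk}

\begin{rmk}
By Lemma \ref{lem:eichler}, each coefficient of $\fA^{(1)}$ and $\fB^{(1)}$ is a
polynomial in $\tau$ over $\bC[\![q]\!]$. Setting $q$ and $\tau$ formally to
zero sends $y$ to $\sU$ and $\cE$ to $0$. So $\fA_\infty^{(1)}$ and
$\fB_\infty^{(1)}$ are the regularized values of $\fA^{(1)}$ and $\fB^{(1)}$ at
the cusp. These values are an input to the proof in \cite{Mat}, whereas here
they are a consequence of the theorem.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BeL}
A.~Beilinson and A.~Levin.
The elliptic polylogarithm.
In \emph{Motives (Seattle, 1991)}, Proc. Sympos. Pure Math. 55, Part 2,
123--190. Amer. Math. Soc., 1994.

\bibitem{BMMS}
J.~Broedel, C.~R. Mafra, N.~Matthes and O.~Schlotterer.
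Elliptic multiple zeta values and one-loop superstring amplitudes.
\emph{J. High Energy Phys.} 2015, no.~7, 112.

\bibitem{Bro}
F.~Brown.
Multiple modular values and the relative completion of the fundamental group of
$\mathcal M_{1,1}$. arXiv:1407.5167.

\bibitem{BrL}
F.~Brown and A.~Levin.
Multiple elliptic polylogarithms. arXiv:1110.6917.

\bibitem{CEE}
D.~Calaque, B.~Enriquez and P.~Etingof.
Universal KZB equations: the elliptic case.
In \emph{Algebra, arithmetic, and geometry, Vol.~I}, Progr. Math. 269,
165--266. Birkh\"auser, 2009.

\bibitem{Del}
P.~Deligne.
Le groupe fondamental de la droite projective moins trois points.
In \emph{Galois groups over $\mathbf Q$}, Math. Sci. Res. Inst. Publ. 16,
79--297. Springer, 1989.

\bibitem{Enr}
B.~Enriquez.
Elliptic associators.
\emph{Selecta Math. (N.S.)} 20 (2014), 491--584.

\bibitem{LR}
A.~Levin and G.~Racinet.
Towards multiple elliptic polylogarithms. arXiv:math/0703237.

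\bibitem{Mag}
W.~Magnus.
On a theorem of Marshall Hall.
\emph{Ann. of Math. (2)} 40 (1939), 764--768.

\bibitem{Mat}
N.~Matthes.
The meta-abelian elliptic KZB associator and periods of Eisenstein series.
arXiv:1608.00740. All references are to the arXiv text.

\bibitem{Nak}
H.~Nakamura.
On exterior Galois representations associated with open elliptic curves.
\emph{J. Math. Sci. Univ. Tokyo} 2 (1995), 197--231.

\bibitem{Zag}
D.~Zagier.
Periods of modular forms and Jacobi theta functions.
\emph{Invent. Math.} 104 (1991), 449--465.

\bibitem{Zer}
F.~Zerbini.
\emph{Elliptic multiple zeta values, modular graph functions and genus 1
superstring scattering amplitudes}.
Ph.D. thesis, Universit\"at Bonn, 2017. arXiv:1804.07989.

\end{thebibliography}

\end{document}
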